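\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\noindent\textbf{\Large Guided states in curved Robin waveguides \\[.2em] and the optimal decay of the curvature}

\begin{quote}
We ask how much an attractive Robin boundary may be bent without ceasing to guide a quantum particle. Under mild geometric conditions we show that, if the curvature is square integrable, the negative absolutely continuous spectrum is the same as for a halfplane, whatever the coupling strength. The exponent two is optimal: we construct a boundary with curvature in every $L^p$, $p>2$, for which the negative spectrum is purely singular at all couplings. For Robin and Dirichlet strips, square integrable curvature preserves the absolutely continuous spectrum with its multiplicity at all energies. In the lowest band, and for leaky wires, curvature in $L^4$ is enough. In particular, there are strips which conduct in the first band and do not conduct in the second.
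\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

An attractive boundary is the simplest device able to steer a quantum particle. For the Laplacian in a halfplane with the Robin condition $\partial f/\partial n=\beta f$, $\beta>0$, the states with energy in $[-\beta^2,0)$ stay exponentially close to the boundary and travel along it. They form an absolutely continuous (a.c.) spectrum of multiplicity two, one for each direction of motion.

Starting from this observation, Exner and Minakov \cite{EM} studied what happens when the boundary is bent. Assuming that the curvature satisfies $\gamma(s)=\OO(|s|^{-1-\eps})$, they showed that bending can trap the particle and found the strong-coupling asymptotics of the eigenvalues. They also remarked that a slower decay allows much less rigid shapes, such as spirals. The discrete spectrum has since been described in great detail, see e.g.\ \cite{HK,PP}. Here we take up the other half of the problem, namely whether the bent boundary still guides. Knowing the essential spectrum does not decide this, because many weak bends can together reflect a wave completely.

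Our main result locates the borderline. If $\int\gamma^2\,\d s<\infty$, the negative a.c.\ spectrum survives with its full multiplicity for every $\beta>0$. No condition on the derivatives of $\gamma$ is needed, and the tangent need not have a limit. On the other hand, there is a boundary with $|\gamma(s)|\le C|s|^{-1/2}\log^2|s|$ which has no negative a.c.\ spectrum for any $\beta$.

The same proof applies to strips, including the Dirichlet waveguide of \cite{ES}, and to leaky wires. The results on the spectral type of these systems that we know of require more of the geometry. Krej\v{c}i\v{r}\'{\i}k and Tiedra de Aldecoa \cite{KT} treated Dirichlet tubes by Mourre theory, assuming among other things that $\gamma'(s)=\OO(|s|^{-1-\eps})$. Scattering on leaky wires was studied for locally deformed and asymptotically straight curves in \cite{EK,Di}. We shall see that the critical decay depends on the energy: $\gamma\in L^2$ suffices at all energies and is optimal in the second band, while in the first band $\gamma\in L^4$ suffices.

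These results are geometric counterparts of the theorem of Deift and Killip \cite{DK}, by which a square integrable potential preserves the a.c.\ spectrum of a one-dimensional Schr\"odinger operator. For power decay this was shown earlier in \cite{CK,Re}, and examples showing optimality are found in \cite{KU,KLS}. Sum rules for matrix and multidimensional potentials were developed in \cite{MV,LNS}; the unrestricted multidimensional analogue, Simon's $L^2$ conjecture, was recently disproved \cite{BY}. From \cite{DK} and from Killip's local version \cite{Ki} we borrow the strategy of bounding a logarithmic integral of the spectral density by a regularized determinant. It does not apply directly, since curvature changes the principal part of the operator and couples the guided mode to infinitely many closed channels. We therefore pass to a nonlocal problem on the line, and relate its determinant to the spectral density by an identity in which the terms linear in the curvature contribute only a phase. The counterexample uses barriers in the spirit of Simon and Spencer \cite{SS}.

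We make no claim about embedded singular spectrum, nor about positive energies for a single boundary, and we do not prove that the exponent four is optimal.

The next section states the results for a single boundary, and Section~\ref{s:proof} proves the positive one. Strips and leaky wires are treated in Section~\ref{s:strip}. The counterexample is constructed in Section~\ref{s:sharp}.

\section{Guided states along a single infinite boundary}\label{s:single}

Let $\Gamma:\R\to\R^2$ be a $C^4$ curve without self-intersections, parametrized by arc length, with $|\Gamma(s)|\to\infty$ as $|s|\to\infty$. Let $\Omega$ be the domain to its left and $\gamma=\Gamma_1'\Gamma_2''-\Gamma_2'\Gamma_1''$ the signed curvature. In the parallel coordinates
\[
\Phi(s,u)=\big(\Gamma_1(s)-u\Gamma_2'(s),\,\Gamma_2(s)+u\Gamma_1'(s)\big)
\]
the Euclidean metric is $(1-u\gamma)^2\d s^2+\d u^2$. We assume that
\begin{enumerate}[(i)]
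\item $\gamma(s)\log|s|\to0$ as $|s|\to\infty$,
\item for every $N$ there is an $s_N$ such that $\Phi$ maps $\{|s|\ge s_N,\ 0\le u\le N\log|s|\}$ homeomorphically onto a closed subset of $\overline\Omega$, the points with $u>0$ being mapped into $\Omega$.
\end{enumerate}
The second condition limits tunnelling between distant parts of the boundary. The form
\[
q_\beta[f]=\int_\Omega|\nabla f|^2\,\d x-\beta\int_\Gamma|f|^2\,\d s,\qquad f\in H^1(\Omega),
\]
is closed and bounded from below, and we denote by $H_\beta$ the associated operator. We say that the a.c.\ spectrum has multiplicity $k$ on an interval if the multiplicity function of the a.c.\ part equals $k$ almost everywhere there.

\begin{theorem}\label{t:main}
Assume (i), (ii) and $\gamma\in L^2(\R)$. Then for every $\beta>0$ the a.c.\ spectrum of $H_\beta$ has multiplicity two on $(-\beta^2,0)$ and zero below $-\beta^2$. In other words, at negative energies the a.c.\ part of $H_\beta$ is unitarily equivalent to the Robin Laplacian in a halfplane.
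\end{theorem}

\begin{theorem}\label{t:sharp}
There is a smooth curve $\Gamma$, the graph of a function whose slope tends to zero at infinity, which satisfies (i), (ii) and
\begin{equation}\label{decay}
|\gamma(s)|\le C(1+|s|)^{-1/2}\log^2(2+|s|),
\end{equation}
such that for every $\beta>0$ we have $[-\beta^2,0]\subset\sigma(H_\beta)$, but $H_\beta$ has no a.c.\ spectrum in $(-\infty,0)$.
\end{theorem}

\begin{remark}\label{r:graph}
{\rm For a graph of bounded slope, (ii) follows from (i). Indeed, two normal segments of logarithmic length can meet only if their feet are at arc distance $\OO(\log|s|)$, and on a coordinate rectangle of that size $\Phi$ is $C^1$-close to an isometry. Theorem~\ref{t:main} thus covers all such graphs with $\gamma=\OO(|s|^{-1/2-\eps})$. It also covers a parabola, and a domain bordered at infinity by two logarithmic spirals as in \cite{EM}.}
\end{remark}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

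We first replace $H_\beta$ by an operator on a straight domain. For later use we allow a general cross section. Let $Y\subset\R$ be an open interval, $S\subset\overline Y$ a finite set, and $T$ the operator in $L^2(Y)$ with the form
\[
t[v]=\int_Y|v'|^2\,\d u-\beta\sum_{y\in S}|v(y)|^2
\]
on $H^1(Y)$, or on $H^1_0(Y)$ in the Dirichlet case. For Theorem~\ref{t:main} we take $Y=(0,\infty)$ and $S=\{0\}$. Then $T$ has the eigenvalue $E_1=-\beta^2$ with eigenfunction $\chi_1=\sqrt{2\beta}\,\e^{-\beta u}$, and the rest of its spectrum is $[0,\infty)$.

Given $N$ and a large $s_0$, put $a(s)=N\log|s|$ and
\[
\mathcal U=\{|s|>s_0,\ |u|<a(s)\},\quad \tilde\gamma=\gamma1_{\{|s|>s_0\}},\quad b=u\gamma(s)1_{\mathcal U},\quad J=1-b.
\]
By (i), $\|b\|_\infty\to0$ as $s_0\to\infty$, and we always assume $\|b\|_\infty\le\frac12$. The \emph{model operator} $\hat H$ acts in $L^2(\R\times Y,J\,\d s\,\d u)$ and has the form
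\begin{equation}\label{model}
h[\psi]=\iint\big(J^{-1}|\psi_s|^2+J|\psi_u|^2\big)\,\d s\,\d u-\beta\sum_{y\in S}\int J(s,y)|\psi(s,y)|^2\,\d s .
\end{equation}
Its form domain $\V$ is $H^1(\R\times Y)$, or $H^1_0$ in the Dirichlet case. On $\mathcal U$ the map $\Phi$ identifies $\hat H$ with $H_\beta$.

\begin{lemma}\label{l:compare}
Assume (i) and (ii). For each $e<0$ there is an $N$ such that, for all large $s_0$, the a.c.\ parts of $H_\beta$ and $\hat H$ have the same multiplicity function on $(-\infty,e)$.
\end{lemma}
\emph{Proof:} Write $H_1=H_\beta$ and $H_2=\hat H$. Let $\EE_i$ be the spectral projection of $H_i$ for $(-\infty,e]$, and put $d_1=\operatorname{dist}(\cdot,\Gamma)$, $d_2=|u|$.

We begin with the exponential decay of spectral subspaces, cf.\ \cite{Gr}. The form of $H_i$ is non-negative on functions supported away from the boundary. By IMS localization, $H_i+V\ge e/2$ with $V=C1_{\{d_i\le R\}}$ and $C,R$ large. Differentiating $\e^{-t(H_i+V)}\e^{tH_i}\EE_i$ in $t$ gives
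\[
\EE_i=\int_0^\infty\e^{-t(H_i+V)}\,V\,\e^{tH_i}\EE_i\,\d t .
\]
Since $|\nabla d_i|\le1$, we have $\|\e^{\theta d_i}\e^{-t(H_i+V)}\e^{-\theta d_i}\|\le\e^{t(\theta^2-e/2)}$. Hence $\e^{\theta d_i}\EE_i$ is bounded for $\theta=\frac12|e|^{1/2}$. We choose $N=10/\theta$.

Let $\eta=\eta_1(|s|-s_0)\,\eta_2(|u|/a(s))$ with smooth $\eta_1,\eta_2$, where $\eta_1=0$ on $(-\infty,4]$, $\eta_1=1$ on $[5,\infty)$, $\eta_2=1$ on $[0,\frac14]$ and $\eta_2=0$ on $[\frac12,\infty)$. Multiplication by $\eta$ maps either Hilbert space into the other. On the support of $1-\eta$ the function $d_i$ tends to infinity at infinity, so $(1-\eta)\EE_i$ is compact.

Let $Z$ be the support of $\nabla\eta$ and $Z'$ its unit neighbourhood. Outside a bounded set we have $d_i\ge a(s)/10$ on $Z'$, so $\int_{Z'}\e^{-2\theta d_i}<\infty$. For $x\in Z'$, local $H^2$ regularity bounds $|\psi(x)|$ by the $L^2$ norms of $\psi$ and $H_i\psi$ on a unit disc. Thus $|\psi(x)|\le C\e^{-\theta d_i(x)}\|\psi\|$ for $\psi\in\Ran\EE_i$, and $1_{Z'}\EE_i$ is Hilbert--Schmidt. By the Caccioppoli inequality so is $1_Z\nabla\EE_i$.

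The commutator $B=H_1\eta-\eta H_2$ is given by the form
\[
\langle\varphi,B\psi\rangle=\int(\psi\nabla\bar\varphi-\bar\varphi\nabla\psi)\cdot\nabla\eta .
\]
Hence $\EE_1B\EE_2$ is trace class, and $B\EE_2$ is compact as a map into the dual of the form domain of $H_1$. We use Pearson's theorem \cite[Thm.~XI.7]{RS}: if $\mathcal J$ is bounded and $H_1\mathcal J-\mathcal JH_2$ is trace class, then $\e^{\i tH_1}\mathcal J\e^{-\i tH_2}$ has a strong limit as $t\to\infty$ on the a.c.\ subspace of $H_2$. We take $\mathcal J=\EE_1\eta\EE_2$. The limit intertwines $H_2$ and $H_1$.

Let $\EE_2'$ be the spectral projection of $H_2$ for $(-\infty,e']$ with $e'<e$. The operator
\[
(1-\EE_1)\eta\EE_2'=\int_0^\infty\e^{-tH_1}(1-\EE_1)\,B\,\e^{tH_2}\EE_2'\,\d t
\]
is compact, because the integrand is compact with norm $\OO\big((1+t^{-1/2})\e^{-t(e-e')}\big)$. As $(1-\eta)\EE_2$ is compact too, the limit is isometric on the a.c.\ vectors in $\Ran\EE_2'$. So the multiplicity of $H_2$ on $(-\infty,e)$ does not exceed that of $H_1$. The roles of the two operators can be interchanged. \hfill$\Box$

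\medskip

Next we reduce the model to a problem on the line. Fix an interval $I=[E_-,E_+]$ in the resolvent set of $T$, such that the spectrum of $T$ below $I$ consists of $m\ge1$ eigenvalues $E_1<\dots<E_m$, with real normalized eigenfunctions $\chi_j$. The parameter $z$ ranges over a small neighbourhood of the closed disc with diameter $I$. The constants $c,C>0$ below depend only on $T$ and $I$. We suppose that
\[
\delta:=\|b\|_\infty+\|\tilde\gamma\|_{L^2}
\]
is small in terms of $T$ and $I$, which is achieved by taking $s_0$ large. Scalar products are antilinear in the first argument and unweighted unless marked by the index $J$. Schatten norms are denoted by $\|\cdot\|_p$.

Let $A(z):\V\to\V^*$ be given by the form $h[\psi]-z\iint J|\psi|^2$, and write $A=A_0+W$ with $A_0=-\partial_s^2+T-z$. Define $P:L^2(\R\times Y)\to L^2(\R;\C^m)$ by $(P\psi)_j=\int\chi_j\psi\,\d u$, so that $P^*$ is an isometry. Since $|b|\le|u\tilde\gamma|$ and $u\chi_j,u\chi_j'\in L^2(Y)$, we have
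\begin{equation}\label{W}
\|W\|_{\V\to\V^*}\le C\|b\|_\infty,\qquad
\|\e^wWP^*\varphi\|_{\V^*}\le C\big\|\e^w\tilde\gamma\,(|\varphi|+|\varphi'|)\big\|_{L^2}
\end{equation}
for any real function $w(s)$ with $|w'|\le1$.

We lift the open channels above $I$ by putting
\[
M=E_+-E_1+1,\qquad A'=A+MP^*P,\qquad A_0'=A_0+MP^*P .
\]
The real part of $A_0'(z)$ is coercive on $\V$, and by \eqref{W} so is that of $A'(z)$. Conjugation by $\e^w$ changes $A'$ by $\OO(\sup|w'|)$. Hence there is a $\sigma\in(0,1)$ such that
\begin{equation}\label{CT}
\|\e^wA'(z)^{-1}\e^{-w}\|_{\V^*\to\V}\le C\qquad\text{whenever }|w'|\le\sigma .
\end{equation}
We have $(A_0')^{-1}P^*=P^*r$ with $r=\operatorname{diag}(-\partial_s^2+E_j+M-z)^{-1}$. Decreasing $\sigma$, we may assume that the kernels of $r$ and $\partial_sr$ are bounded by $C\e^{-2\sigma|s-t|}$. We put $\rho=\e^{-\sigma|s|}$ and define on $L^2(\R;\C^m)$
\begin{equation}\label{K}
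X=MP(A')^{-1}P^*,\qquad X_0=Mr,\qquad K=X-X_0=-MP(A')^{-1}WP^*r .
\end{equation}
These operators are analytic in $z$ and self-adjoint for real $z$. For $\Im z>0$ the resolvent identity gives
\begin{equation}\label{BS}
(1-X)^{-1}=1+MPA^{-1}P^*,\qquad G:=(1-X_0)^{-1}=1+MR,
\end{equation}
where $R$ is diagonal with the kernels $\frac{\i}{2\xi_j}\e^{\i\xi_j|s-t|}$, $\xi_j=\sqrt{z-E_j}$. For $z=E\in I$ we define $G$ by the same kernels with $\xi_j>0$.

\begin{lemma}\label{l:K}
(a) If $|w'|\le\sigma$, then $\|\e^wK\e^{-w}\|_2\le C\delta$.\\
(b) If $b$ and $\tilde\gamma$ are cut off to a bounded interval in $s$, then $\tilde K=\rho^{-1}K\rho^{-1}$ is an analytic Hilbert--Schmidt valued function.\\
(c) If $\Im z>0$ and $0\le\tau\le1$, then $\|(1-\tau KG)^{-1}\|\le C/\Im z$.
\end{lemma}
\emph{Proof:} By \eqref{W}, \eqref{CT} and \eqref{K}, the norm in (a) is at most $C$ times the $L^2(\R^2)$ norm of $\tilde\gamma(s)\e^{-\sigma|s-t|}$. For (b) the relevant kernel is $\e^{\sigma|s|}\tilde\gamma(s)\e^{-2\sigma|s-t|}\e^{\sigma|t|}$, which is square integrable when $\tilde\gamma$ has bounded support.

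To prove (c), put $\psi=(A')^{-1}P^*\varphi$. Then
\[
\Im\langle\varphi,X\varphi\rangle=M\,\Im z\,\|\psi\|_J^2\ge\frac{\Im z}{2M}\|X\varphi\|^2 .
\]
The same inequality holds for $X_0$, and by convexity for $X_\tau=X_0+\tau K$. If $(1-X_\tau)\varphi=y$, its left-hand side equals $\Im\langle y,X_\tau\varphi\rangle$, so $\|X_\tau\varphi\|\le2M\|y\|/\Im z$. Being an injective compact perturbation of $1-X_0$, the operator $1-X_\tau$ is invertible, and its inverse has norm at most $C/\Im z$. Finally, $(1-\tau KG)^{-1}=(1-X_0)(1-X_\tau)^{-1}$. \hfill$\Box$

\medskip

For real energies we work in the space $\LL=\rho L^2(\R;\C^m)$ with the norm $\|\rho^{-1}\varphi\|$. For $E\in I$ and $\alpha=(j,\pm)$, let $e_\alpha$ be the plane wave $\e^{\pm\i\xi_js}$ in the $j$-th component, and let $\ell_\alpha(\varphi)=\langle e_\alpha,\varphi\rangle$. Fix $2m$ functions $f_\alpha$, supported in $[-1,1]$ and independent of $E$, such that $\det[\ell_\alpha(f_{\alpha'})]\ne0$ on $I$. A narrow even bump and its derivative in each component will do. Let $\Pi$ be the projection in $\LL$ onto the span of the $f_\alpha$ along the common kernel of the $\ell_\alpha$, and put
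\[
G_*=G(1-\Pi).
\]
If all the $\ell_\alpha(\varphi)$ vanish, then
\[
(R\varphi)_j(s)=-\int_s^\infty\frac{\sin\xi_j(t-s)}{\xi_j}\,\varphi_j(t)\,\d t\qquad\text{for }s\ge0,
\]
and similarly for $s\le0$. Hence $G_*$ is bounded on $\LL$, uniformly in $E\in I$. By Lemma~\ref{l:K}(a), for small $\delta$,
\begin{equation}\label{small}
\text{the Hilbert--Schmidt norm of $KG_*$ on $\LL$ is at most $\tfrac12$.}
\end{equation}

\begin{lemma}\label{l:upper}
The a.c.\ multiplicity of $\hat H$ on $I$ is at most $2m$.
\end{lemma}
\emph{Proof:} Let $E\in I$ and let $F\in L^2$ have compact support. By \eqref{CT}, $f=MP(A')^{-1}JF$ lies in $\LL$. Put $y=(1-KG_*)^{-1}f$ and suppose that $\Pi y=0$, which amounts to $2m$ linear conditions on $F$. Then $\varphi=G_*y\in\LL$ solves $(1-X)\varphi=f$. The function $\psi=(A')^{-1}(JF+P^*\varphi)$ satisfies $MP\psi=\varphi$, hence $A\psi=JF$, that is, $(\hat H-E)\psi=F$. The spectral measure of $F$ therefore gives mass $\OO(\eps^2)$ to $(E-\eps,E+\eps)$.

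Any $2m+1$ compactly supported functions have a nontrivial combination of this kind. So the derivative of their matrix spectral measure is singular at each $E\in I$ where it exists. Since such functions are dense, the claim follows. \hfill$\Box$

\medskip

For the opposite bound we consider the $2m\times2m$ matrix
\[
\mm(z)=\big[\langle f_\alpha,(1-X)^{-1}f_{\alpha'}\rangle\big]
=\big[\langle f_\alpha,f_{\alpha'}\rangle+M\langle F_\alpha,(\hat H-z)^{-1}F_{\alpha'}\rangle_J\big],
\]
where $F_\alpha=J^{-1}P^*f_\alpha$ and we have used \eqref{BS}. It suffices to show that $\Im\mm(E+\i0)$ is invertible for a.e.\ $E\in I$. The following estimate is the core of the proof.

\begin{lemma}\label{l:entropy}
Let $b$ and $\tilde\gamma$ be cut off to $|s|<n$, and put $p(z)=(z-E_-)^3(E_+-z)^3$. Then
\[
\int_Ip(E)\log\det\Im\mm(E+\i0)\,\d E\ge-C
\]
with $C$ independent of $n$.
\end{lemma}
\emph{Proof:} We use the regularized determinant $D(z)=\det_2(1-KG)$, see \cite[Ch.~9]{Si}. Since $D=\det_2(1-\tilde K\rho G\rho)$, it continues analytically across $I$, and on $I$ it is the determinant of $1-KG$ acting in $\LL$. For $\Im z>0$ an analytic branch of its logarithm is
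\[
\log D=-\int_0^1\tau\tr\big((KG)^2(1-\tau KG)^{-1}\big)\,\d\tau .
\]
As $\|G\|\le C/\Im z$, Lemma~\ref{l:K} gives $|\log D|\le C\delta^2(\Im z)^{-3}$. On the upper semicircle with diameter $I$ we have $|p(z)|=(|I|\Im z)^3$. We apply Cauchy's theorem to $p\log D$ on the half-disc, the finitely many zeros of $D$ on $I$ causing only logarithmic singularities. Taking real parts we get
\begin{equation}\label{sumrule}
\Big|\int_Ip(E)\log|D(E)|\,\d E\Big|\le C\delta^2 .
\end{equation}

It remains to compare $\Im\mm$ with $D$. Let $E\in I$ with $D(E)\ne0$, and put $\varphi_\alpha=(1-KG)^{-1}f_\alpha\in\LL$. The entries of $\mm(E+\i0)$ are
\[
\langle f_\alpha,G\varphi_{\alpha'}\rangle=\langle\varphi_\alpha,G\varphi_{\alpha'}\rangle-\langle KG\varphi_\alpha,G\varphi_{\alpha'}\rangle .
\]
The last term is a Hermitian matrix, and $\Im G=\sum_\alpha\frac{M}{4\xi_j}\,e_\alpha\ell_\alpha$. Hence
\begin{equation}\label{flux}
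\det\Im\mm(E+\i0)=\prod_{j=1}^m\Big(\frac M{4\xi_j}\Big)^2\cdot\big|\det[\ell_\alpha(\varphi_{\alpha'})]\big|^2 .
\end{equation}
The operators $1-KG_*$ and $1-KG$ differ by the finite rank operator $KG\Pi$, so
\[
{\det}_2(1-KG_*)=D\cdot\det\big(1+(1-KG)^{-1}KG\Pi\big)\,\e^{-\tr KG\Pi}
=D\cdot\frac{\det[\ell_\alpha(\varphi_{\alpha'})]}{\det[\ell_\alpha(f_{\alpha'})]}\,\e^{-\tr KG\Pi}.
\]
By \eqref{small}, the modulus of the left-hand side is at least $c$.

The trace $\tr KG\Pi$ is not bounded as $n\to\infty$, but we claim that its real part is. Let $f^\circ_\alpha$ be the basis of $\Ran\Pi$ dual to the $\ell_\alpha$. Then $\tr KG\Pi=\sum_\alpha\langle e_\alpha,KGf^\circ_\alpha\rangle$. For $\alpha=(j,+)$ the form of the kernel of $R$ shows that
\[
Gf^\circ_\alpha=\frac{\i M}{2\xi_j}\,1_+e_\alpha+g_\alpha,
\]
where $1_\pm$ are the indicators of the two halflines, and $g_\alpha$ is supported in $[-1,1]$ with $\|g_\alpha\|\le C$. Lemma~\ref{l:K}(a) with $w=\sigma|s|$ gives $|\langle e_\alpha,Kg_\alpha\rangle|\le C\delta$, and with $w=-\sigma s$ it gives $|\langle1_-e_\alpha,K1_+e_\alpha\rangle|\le C\delta$. The remaining term $\frac{\i M}{2\xi_j}\langle1_+e_\alpha,K1_+e_\alpha\rangle$ is purely imaginary, because $K$ is self-adjoint. The indices $(j,-)$ are treated in the same way. Thus $|\Re\tr KG\Pi|\le C\delta$.

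Inserting these bounds into \eqref{flux} we get
\[
\log\det\Im\mm(E+\i0)\ge-C-2\log|D(E)|,
\]
and \eqref{sumrule} completes the proof. \hfill$\Box$

\medskip

Now we remove the cut-off. Let $\mm_n$ denote the matrix of the truncated problem, and put $L_n(z)=\log^-\det\Im\mm_n(z)$, where $\log^-=\max(-\log,0)$. We have $\log^+\det\Im\mm_n\le\tr\Im\mm_n$, and the integral of $\tr\Im\mm_n(E+\i0)$ is at most $\pi M\sum_\alpha\|F_\alpha\|_J^2\le C$. By Lemma~\ref{l:entropy}, therefore, $\int_{I'}L_n(E+\i0)\,\d E$ is bounded uniformly in $n$ for any compact interval $I'$ in the interior of $I$.

Let $\mathcal P_y$ be the Poisson kernel. For $x\in I'$ and $0<y\le|I'|$ we have
\[
\Im\mm_n(x+\i y)\ge\int_{I'}\mathcal P_y(x-E)\Im\mm_n(E+\i0)\,\d E,\qquad\int_{I'}\mathcal P_y(x-E)\,\d E\ge\frac14 .
\]
Since $\log\det$ is monotone and concave, it follows that
\[
L_n(x+\i y)\le2m\log4+4\int_{I'}\mathcal P_y(x-E)L_n(E+\i0)\,\d E .
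\]
So $\int_{I'}L_n(x+\i y)\,\d x$ is bounded uniformly in $n$ and $y$. The truncations of $b$ converge to $b$ uniformly, hence $\mm_n(z)\to\mm(z)$ for $\Im z>0$. Using Fatou's lemma, first as $n\to\infty$ and then as $y\to0$, we find that $\log^-\det\Im\mm(E+\i0)$ is integrable over $I'$. In particular, $\Im\mm(E+\i0)$ is invertible almost everywhere. Together with Lemma~\ref{l:upper} this proves the following claim.

\begin{lemma}\label{l:model}
If $\delta$ is small enough, the a.c.\ spectrum of $\hat H$ has multiplicity $2m$ on $I$.
\end{lemma}

To finish the proof of Theorem~\ref{t:main}, take $I\subset(-\beta^2,0)$, so that $m=1$. Choose $e\in(E_+,0)$, then $N$ by Lemma~\ref{l:compare}, and then $s_0$ so large that Lemma~\ref{l:model} applies. This gives multiplicity two on $I$. Moreover, $\hat H\ge-\beta^2-C\|b\|_\infty$ with $\|b\|_\infty$ arbitrarily small, so by Lemma~\ref{l:compare} there is no a.c.\ spectrum below $-\beta^2$. The last conclusion uses only (i) and (ii). \hfill$\Box$

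\section{Curved strips and leaky wires}\label{s:strip}

Consider now the strip $\Phi(\R\times(-d,d))$. In place of (i) and (ii) we assume that
\begin{description}
\item[\rm(i$'$)] $\gamma(s)\to0$ as $|s|\to\infty$, $d\sup|\gamma|<1$, and the strip does not overlap itself.
\end{description}
Let $H$ be the Laplacian in the strip, either with the Robin condition with a parameter $\beta\in\R$ of any sign, or with the Dirichlet condition. In parallel coordinates its form is \eqref{model} with $Y=(-d,d)$, $S=\{\pm d\}$ and $J=1-u\gamma$. The eigenvalues $E_1<E_2<\dots$ of $T$ are the channel thresholds, and the straight strip has multiplicity $2m$ on $(E_m,E_{m+1})$.

\begin{theorem}\label{t:strip}
Assume (i$'$).\\
(a) If $\gamma\in L^2(\R)$, the a.c.\ part of $H$ is unitarily equivalent to the Laplacian in the straight strip with the same boundary condition.\\
(b) If $\gamma\in L^4(\R)$, the a.c.\ spectrum of $H$ has multiplicity two on $(E_1,E_2)$.\\
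(c) If $\Gamma$ is the curve of Theorem~\ref{t:sharp}, then $H$ has no a.c.\ spectrum in $(E_2,E_3)$, although (b) applies to it.
\end{theorem}

A leaky wire is described by the operator $-\Delta-\beta\delta_\Gamma$ in $L^2(\R^2)$, with the form $\int|\nabla f|^2-\beta\int_\Gamma|f|^2$. Here $Y=\R$, $S=\{0\}$ and $E_1=-\beta^2/4$. We require the two-sided version of (ii): for each $N$ and large $s_N$, the map $\Phi$ is a homeomorphism of $\{|s|\ge s_N,\ |u|\le N\log|s|\}$ onto a closed set which meets $\Gamma$ only at $u=0$.

\begin{theorem}\label{t:leaky}
Assume (i), the two-sided version of (ii), and $\gamma\in L^4(\R)$. For every $\beta>0$ the a.c.\ spectrum of $-\Delta-\beta\delta_\Gamma$ has multiplicity two on $(-\beta^2/4,0)$.
\end{theorem}

\noindent\emph{Proof of Theorems \ref{t:strip}(a),(b) and \ref{t:leaky}:} For the leaky wire the proof of Lemma~\ref{l:compare} is unchanged, local $H^2$ regularity being used on each side of $\Gamma$. For the strip we take $\mathcal U=\{|s|>s_0\}$ and $\eta=\eta_1(|s|-s_0)$. Then $Z$ and the support of $1-\eta$ are bounded, no decay estimate is needed, and the lemma holds for every $e\in\R$. Part (a) now follows from Lemma~\ref{l:model} and the bound $\hat H\ge E_1-C\|b\|_\infty$.

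In the other two cases $m=1$, and we redefine $\delta=\|b\|_\infty+\|\tilde\gamma\|_{L^4}$. The $L^2$ norm of $\tilde\gamma$ entered the proof of Lemma~\ref{l:model} only through Lemma~\ref{l:K}(a), so it suffices to prove that estimate again. Iterating the resolvent identity in \eqref{K} gives
\begin{equation}\label{second}
K=-M\,r\,PWP^*\,r+M\,(rPW)(A')^{-1}(WP^*r).
\end{equation}
An operator whose kernel is bounded by $|\tilde\gamma(s)|\e^{-\sigma|s-t|}$ has $\|\cdot\|_4$ norm at most $C\|\tilde\gamma\|_{L^4}$. This follows from \cite[Thms.~2.13 and 4.1]{Si}: the norm $\|\cdot\|_4$ respects domination of kernels, and $\|f(s)g(-\i\partial_s)\|_4\le\|f\|_{L^4}\|g\|_{L^4}$. By \eqref{W}, then, $\|\e^wWP^*r\e^{-w}\|_4\le C\delta$, and by taking adjoints the same holds for $\e^wrPW\e^{-w}$. So the second term of \eqref{second}, conjugated by $\e^w$, has Hilbert--Schmidt norm at most $C\delta^2$.

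In the first term we use symmetry. The function $\chi_1$ is even, $b$ is odd in $u$, and $J^{-1}-1=b+b^2/J$. All terms linear in $b$ therefore integrate to zero, and $PWP^*$ is a form $\int k(s)|\varphi'|^2\,\d s$ with $|k|\le C\tilde\gamma^2$. After conjugation the first term is again a product of two operators with $\|\cdot\|_4\le C\delta$. \hfill$\Box$

\section{Absence of guided states for a slower decay}\label{s:sharp}

We now prove Theorems~\ref{t:sharp} and \ref{t:strip}(c). A periodic corrugation of amplitude $\eps$ reflects waves in an energy window of width about $\eps$, provided it is somewhat longer than $1/\eps$. About $1/\eps$ such pieces cover a whole interval of energies, and together they contribute about $\eps^{p-2}$ to $\int|\gamma|^p$, up to logarithms.

For $n\ge n_0$ put $\eps_n=2^{-n}$, and let $\mathcal N_n$ be the set of multiples of $\eps_n/n$ lying in $[1/n,n]$. It has at most $n^22^n$ elements. To each $\nu\in\mathcal N_n$ assign an interval $\Delta_{n,\nu}$ of length $n^22^n$, with a margin of length $n$ on either side. We place these intervals with their margins consecutively on the positive halfline, in the order of increasing $n$.

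Define the tangent angle by $\vartheta(s)=\eps_n\nu^{-1}\sin\nu s$ on $\Delta_{n,\nu}$, multiplied in the margins by a smooth cut-off with derivative $\OO(1/n)$, and extend it as an odd function. The curvature $\gamma=\vartheta'$ equals $\eps_n\cos\nu s$ on $\pm\Delta_{n,\nu}$. Throughout the $n$-th generation we have
\[
|\gamma|\le C\eps_n,\qquad|\vartheta|\le n\eps_n,\qquad|s|\le Cn^44^n,
\]
and $|s|\ge2^{n-1}$ if $n>n_0$. This gives \eqref{decay}. For large $n_0$ the curve is a graph whose slope tends to zero, and (ii) holds by Remark~\ref{r:graph}. Since $\gamma\to0$, cut-offs of $\e^{\i\xi s}\chi_1(u)$ supported far away form Weyl sequences, so $[-\beta^2,0]\subset\sigma(H_\beta)$.

We have already seen that $H_\beta$ has no a.c.\ spectrum below $-\beta^2$. By Lemma~\ref{l:compare} it remains to show that the model $\hat H$, with $s_0$ large, has none in $I$. Here $I\subset(-\beta^2,0)$ and $m=1$ for the single boundary, while $I\subset(E_2,E_3)$ and $m=2$ for the strip.

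At $z=E$, the part of $PWP^*$ which is linear in the curvature is, apart from the cut-off in $u$, the form
\[
W_1[\varphi]=\int\gamma\,\big(\langle\varphi',U\varphi'\rangle-\langle\varphi,(U'-EU)\varphi\rangle\big)\,\d s,
\]
where
\[
U_{jk}=\int_Yu\chi_j\chi_k\,\d u,\qquad U'_{jk}=\int_Yu\chi_j'\chi_k'\,\d u-\beta\sum_{y\in S}y\chi_j(y)\chi_k(y).
\]
Testing $T\chi_k=E_k\chi_k$ with $u\chi_j$ and symmetrizing, we get $U'_{jk}=\frac12(E_j+E_k)U_{jk}-\frac12\int_Y(\chi_j\chi_k)'$. The coefficient which couples the counterpropagating waves $\e^{\pm\i\xi_1s}\chi_1$ and $\e^{\mp\i\xi_ms}\chi_m$ is therefore
\[
\lambda(E)=-\xi_1\xi_mU_{1m}-U'_{1m}+EU_{1m}=\tfrac12(\xi_1-\xi_m)^2U_{1m}+\tfrac12\int_Y(\chi_1\chi_m)'\,\d u .
\]
For the single boundary $\lambda=-\beta$. For the strip $U_{12}\ne0$, because $u\chi_1\chi_2$ does not change sign, and $\xi_1-\xi_2$ is strictly monotone in $E$. So $\lambda$ has at most one zero, and we may assume that $\lambda\ne0$ on $I$.

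\begin{lemma}\label{l:gap}
Let $n$ be large, $\eps=\eps_n$ and $E\in I$. Choose $\nu\in\mathcal N_n$ with $|\nu-\xi_1(E)-\xi_m(E)|\le\eps/n$. If $|z-E|\le\eps/n$ and $\psi\in\V$ is supported in $\pm\Delta_{n,\nu}\times Y$, then
\[
\|A(z)\psi\|_{\V^*}\ge c\,\eps\|\psi\|_\V .
\]
\end{lemma}
\emph{Proof:} Write $\psi=P^*\varphi+\psi^\perp$ with $\varphi=P\psi$. The real part of $A(z)$ is coercive on the kernel of $P$. Testing $A\psi$ with $\psi^\perp$ and using \eqref{W}, we get
\begin{equation}\label{perp}
\|\psi^\perp\|_\V\le C\|A\psi\|_{\V^*}+C\eps\|\varphi\|_{H^1}.
\end{equation}
On $\pm\Delta_{n,\nu}$ the forms $PWP^*$ and $W_1$ differ by $o(\eps)$ as $n\to\infty$. Indeed, the quadratic terms are $\OO(\eps^2)$, we have $|z-E|\le\eps/n$, and the cut-off $a(s)$ tends to infinity. Testing $A\psi$ with the range of $P^*$ thus gives
\begin{equation}\label{eff}
\|Q\varphi\|_{H^{-1}}\le C\|A\psi\|_{\V^*}+o(\eps)\|\varphi\|_{H^1},\qquad Q=-\partial_s^2-\operatorname{diag}\big(\xi_j(E)^2\big)+W_1,
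\end{equation}
where in $W_1$ we may take $\gamma=\eps\cos\nu s$ on the whole line.

We estimate $Q$ in the Fourier representation. For $j\le m$ put $j'=m+1-j$. Consider the frequency window $\{\xi_j+t:|t|\le\eps^{2/3}\}$ in component $j$, and its translate by $-\nu$, which is centred at $-\xi_{j'}+o(\eps)$, in component $j'$. Let $\varphi^\circ$ be the part of $\varphi$ in these $2m$ windows. Outside them $|k^2-\xi_j^2|\ge c\eps^{2/3}(1+k^2)$ at frequency $k$, so
\[
\|\varphi-\varphi^\circ\|_{H^1}\le C\eps^{-2/3}\big(\|Q\varphi\|_{H^{-1}}+\eps\|\varphi\|_{H^1}\big).
\]
The term $W_1$ shifts frequencies by $\pm\nu$. Among the windows it connects only the pairs just described, since for $m=2$ the numbers $2\xi_1$, $2\xi_2$ and $\xi_1-\xi_2$ differ from $\xi_1+\xi_2$. The compression of $Q$ to each pair is multiplication by
\[
\begin{pmatrix}2\xi_jt&\frac12\eps\lambda\\ \frac12\eps\lambda&-2\xi_{j'}t\end{pmatrix}+o(\eps).
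\]
The displayed matrix has determinant at most $-c(t^2+\eps^2)$, so its inverse has norm at most $C/\eps$. Hence
\[
\eps\|\varphi^\circ\|_{H^1}\le C\|Q\varphi\|_{H^{-1}}+C\eps\|\varphi-\varphi^\circ\|_{H^1}.
\]
The last two estimates give $\eps\|\varphi\|_{H^1}\le C\|Q\varphi\|_{H^{-1}}$ for large $n$. With \eqref{eff} and \eqref{perp} this proves the lemma. \hfill$\Box$

\medskip

Now fix a compactly supported $F\in L^2$ and an energy $E\in I$. For large $n$ choose $\nu$ as in the lemma, and put $z=E+\i\eps^{11}$ and $\psi=(\hat H-z)^{-1}F$. Then $\|\psi\|_\V\le C\eps^{-11}$, where constants may now depend on $F$.

Let $\Delta$ be either of the intervals $\pm\Delta_{n,\nu}$, and put
\[
\omega(s)=\exp\big(c_1\eps\operatorname{dist}(s,\R\setminus\Delta)\big)-1 .
\]
We have $\omega F=0$ and $|\omega'|\le c_1\eps(\omega+1)$, so
\[
\|A(z)(\omega\psi)\|_{\V^*}\le C\big(\|\omega'\psi\|+\|\omega'\psi_s\|\big)\le Cc_1\eps\big(\|\omega\psi\|_\V+\|\psi\|_\V\big).
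\]
For a small fixed $c_1$, Lemma~\ref{l:gap} gives $\|\omega\psi\|_\V\le C\|\psi\|_\V$. Since $\eps|\Delta|=n^2$, the $L^2$ norms of $\psi$ and $\psi_s$ over the unit interval in the middle of $\Delta$ are $\OO(\e^{-c_1n^2/2}\eps^{-11})$. This is smaller than any power of $\eps$.

Let $\hat H_{n,\nu}$ be the restriction of $\hat H$ to the region between the outer ends of $\pm\Delta_{n,\nu}$, with Dirichlet conditions at those ends. Cut $\psi$ off in the two middle intervals. The result solves $(\hat H_{n,\nu}-z)\tilde\psi=F$ up to an error $\OO(\eps^\infty)$ in the dual of the form domain. Hence
\begin{equation}\label{box}
\langle F,(\hat H-z)^{-1}F\rangle_J=\langle F,(\hat H_{n,\nu}-z)^{-1}F\rangle_J+\OO(\eps^\infty).
\end{equation}

By \eqref{W} and the min-max principle we can compare $\hat H_{n,\nu}$ with the straight operator on the same region. It follows that its spectrum below $E_++c$ consists of at most $Cn^44^n$ eigenvalues. Let $\mathcal B_n$ be the set of $E\in I$ lying within distance $\eps_n^5$ of the spectrum of some $\hat H_{n,\nu}$, $\nu\in\mathcal N_n$. Its measure is at most $Cn^64^{-n}$, so almost every $E\in I$ belongs to only finitely many $\mathcal B_n$. For $E\notin\mathcal B_n$, the imaginary part of the right-hand side of \eqref{box} is at most $\eps^{11}\eps^{-10}\|F\|_J^2+\OO(\eps^\infty)$. Consequently,
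\[
\Im\langle F,(\hat H-E-\i0)^{-1}F\rangle_J=0\qquad\text{for a.e. }E\in I .
\]
The spectral measure of $F$ thus has no a.c.\ part in $I$. Since compactly supported functions are dense, the proofs of Theorems~\ref{t:sharp} and \ref{t:strip}(c) are complete. \hfill$\Box$

\end{document}
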